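\documentclass[11pt]{amsart}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}
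\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title[Invariant cohomology and complete surfaces]{Invariant cohomology of Kodaira fibrations and complete surfaces in moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the moduli space $\M_g$ of smooth complex curves contains a complete surface for every $g\geq 6$, and a complete subvariety of dimension $d$ for every $g\geq 3\cdot 2^{d-1}$. The construction requires marking several distinct moving points on the fibers of a Kodaira fibration, and we show that invariant cohomology controls when this can be done. An invariant elliptic factor allows any number of points. Conversely, $n$ points force the Hodge bundle $\E$ to have a summand of slope at most $\deg\E/(g+n-1)$. In genus 3, a Kodaira fibration admits arbitrarily many points if and only if it virtually has invariant cohomology in degree 1. It also follows that, in contrast with positive characteristic, no complete surface passes through a very general point of $\M_{3,2}$.
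\end{abstract}
\maketitle

\section{Introduction}
A \textit{Kodaira fibration} is a non-isotrivial smooth family $f:X\rightarrow C$ of curves of genus $g$ over a smooth projective curve. Such a family sweeps out a complete curve in the moduli space $\M_g$, and complete curves exist for every $g\geq 3$. The corresponding problem in higher dimensions is to find the largest dimension of a complete subvariety of $\M_g$ (see \cite{HM98}). Diaz \cite{Di84} proved that it is at most $g-2$, and hence at most $g-1$ for the moduli space $\M_{g,n}$ of $n$-pointed curves. Lower bounds come from iterating the branched covers of Kodaira \cite{Ko67} and Atiyah \cite{At69}. We work over $\C$ throughout, and prove:

\begin{maintheorem}\label{main1}
Let $d\geq 1$ and $g\geq 3\cdot 2^{d-1}$. Then $\M_g$ contains a complete subvariety of dimension $d$, and $\M_{g,n}$ contains one of dimension $d+1$ for every $n\geq 1$. In particular, $\M_6$ and $\M_7$ contain complete surfaces, and the largest dimension of a complete subvariety of $\M_{3,n}$ is exactly $2$.
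\end{maintheorem}

The best previous result over $\C$ known to us requires $g\geq 2^{d+1}$, so that complete surfaces were available from genus 8 on; see Gonz\'alez D\'iez--Harvey \cite{GH91} and Zaal \cite{Za05}. In characteristic $p>2$, Zaal \cite{Za99} found a complete surface in $\M_6$, and Choi \cite{Ch23} reached the bound $3\cdot 2^{d-1}$. Both use arguments special to characteristic $p$. To obtain a surface in $\M_6$, one starts from a complete curve in $\M_3$, marks two distinct moving points on each fiber, and takes double covers branched at those points. The difficulty lies in the marking, which Choi calls the lifting problem.

\begin{definition}\label{Lifts}
A Kodaira fibration $f:X\rightarrow C$ \textit{lifts to $\M_{g,n}$} if there are a smooth irreducible projective surface $S$ and surjective morphisms $x_1,\ldots,x_n:S\rightarrow X$ such that $f\circ x_1=\cdots=f\circ x_n$, and $x_i(s)\neq x_j(s)$ for all $s\in S$ and $i\neq j$.
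\end{definition}

Over $\C$ there is an obstruction to lifting, and it lies in the Hodge bundle $\E=f_*\omega_{X/C}$.

\begin{maintheorem}\label{main2}
Suppose that a Kodaira fibration of fiber genus $g$ lifts to $\M_{g,n}$. Then $\E$ has a nonzero direct summand $\E'$, which is the Hodge bundle of a real subvariation of $R^1f_*\R$, such that
\[\frac{\deg \E'}{\rk \E'}\leq\frac{\deg \E}{g+n-1}.\]
In particular, if $\E$ is semistable or the monodromy on $H^1(X_t;\C)$ is irreducible, then $f$ does not lift to $\M_{g,2}$.
\end{maintheorem}

Bregman \cite{Br21} studied Kodaira fibrations whose monodromy has nonzero invariants in $H^1(X_t;\Q)$. His aim was to separate, by means of cohomology, the fibrations built from branched covers from those cut out as general complete intersections in the Satake compactification. The latter have irreducible monodromy, so Theorem \ref{main2} says that they never lift. The former always do. We say that $f$ has \textit{virtual invariants} if some nonzero class in $H^1(X_t;\Q)$ has finite monodromy orbit. These classes form the cohomology of an abelian variety, the \textit{virtual fixed part} of $f$.

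\begin{maintheorem}\label{main3}
Let $f:X\rightarrow C$ be a Kodaira fibration of fiber genus $g$.
\begin{enumerate}
\item If $f$ has virtual invariants, then it lifts to $\M_{g,2}$. If the virtual fixed part has an elliptic quotient, then $f$ lifts to $\M_{g,n}$ for every $n$.
\item If $f$ lifts to $\M_{g,n}$ for some $n\geq g\deg\E$, then $\E$ has a nonzero unitary flat summand.
\item If $g=3$, then $f$ lifts to $\M_{3,n}$ for every $n$ if and only if it has virtual invariants.
\end{enumerate}
\end{maintheorem}

The same obstruction improves Diaz's bound for pointed curves at a very general point.

\begin{maintheorem}\label{main4}
Let $g\geq 3$ and $n\geq 2$, and let $Z\subset \M_{g,n}$ be an irreducible complete subvariety of dimension at least $2$. Suppose that $Z$ contains a pointed curve whose Jacobian has endomorphism ring $\Z$. Then $Z$ is generically finite over its image in $\M_g$, and $\dim Z\leq g-2$. In particular, no complete surface passes through a very general point of $\M_{3,n}$.
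\end{maintheorem}

In positive characteristic, Choi \cite{Ch23} constructs complete surfaces through general points of $\M_{3,n}$. Theorem \ref{main4} is thus a difference between characteristic $0$ and characteristic $p$ of the kind that Keel--Sadun \cite{KS03} found for $\A_g$.

Theorem \ref{main1} combines two existing ideas. Keeping branch points apart by translations on an elliptic curve is due to Gonz\'alez D\'iez--Harvey \cite{GH91}. Genus 3 Kodaira fibrations with 1-dimensional holomorphic invariants first appear in work of Flapan \cite{Fl17,Fl19}, who obtains them from families of abelian threefolds. We follow her in this, but give our own construction of the threefolds, in which an isogeny moves the family off the product locus. The main new ingredient of the paper is the identity behind Theorem \ref{main2} (Proposition \ref{TraceIdentity}). Its closest relatives are Keel's characteristic $0$ counterexample to semiampleness \cite{Ke99}, which also comes from an infinitesimal neighborhood of the diagonal, and the computation by Biswas--Colombo--Frediani--Pirola \cite{BCFP21} of $\bar\partial$ of the Hodge-theoretic projective structure.

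We do not decide whether $\M_4$ or $\M_5$ contains a complete surface, and the lower bound in Theorem \ref{main1} is still logarithmic in $g$.

\textbf{Outline:} In \S2 we collect what we need about complete families, Hodge bundles and the Schiffer kernel. In \S3 we build complete families from invariant cohomology and prove Theorem \ref{main1}. In \S4 we derive the obstruction and prove Theorems \ref{main2}, \ref{main3} and \ref{main4}. We close in \S5 with some questions.

\section{Background}
Fibers of a family of curves are always smooth, projective and connected, of genus at least 2. We write $\M_g[N]$, $\M_{g,n}[N]$ and $\A_g[N]$ for the fine moduli spaces with level $N\geq 3$ structure.

\subsection{Complete families of pointed curves}
The following lemma relates Definition \ref{Lifts} to complete surfaces in $\M_{g,n}$.

\begin{lemma}\label{PointedFibers} Let $n\geq 1$.
\begin{enumerate}
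\item A complete subvariety of a fiber of $\M_{g,n}\rightarrow \M_g$ has dimension at most $1$.
\item If an irreducible complete surface $Z\subset\M_{g,n}$ maps onto a curve $C_0\subset \M_g$, then there is a Kodaira fibration with image $C_0$ that lifts to $\M_{g,n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fiber over $[Y]$ is the quotient, by a finite group, of the space of $n$ distinct ordered points on $Y$. If one of the $n$ points is constant, equal to $p$, along a connected complete subvariety of that space, then the others take values in the affine curve $Y\setminus\{p\}$ and are constant too. This proves (1).

For (2), let $S$ be a resolution of a component of the preimage of $Z$ in $\M_{g,n}[N]$ that maps onto $Z$. Let $C$ be the normalization of its image in $\M_g[N]$. The universal curve gives a Kodaira fibration $X\rightarrow C$, and the marked points give morphisms $x_i:S\rightarrow X$ over $C$ that never coincide. On a component of a general fiber of $S\rightarrow C$ the tuple $(x_1,\ldots,x_n)$ is nonconstant. By the previous paragraph every $x_i$ is nonconstant there, so every $x_i$ is surjective.
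\end{proof}

If the pullback of $f$ to a finite cover of $C$ lifts to $\M_{g,n}$, then so does $f$: compose the $x_i$ with the projection to $X$.

\subsection{The Hodge bundle and the fixed part}\label{HodgeFacts}
Let $f:X\rightarrow C$ be a Kodaira fibration. The bundle $\E$ has fibers $H^{1,0}(X_t)$ and carries the Hodge metric $\langle\alpha,\beta\rangle=\frac{i}{2}\int_{X_t}\alpha\wedge\bar\beta$. We denote its curvature by $R$. We use three standard facts.
\begin{enumerate}[(H1)]
\item If $\E'$ is the Hodge bundle of a real subvariation $V'\subset R^1f_*\R$, then $\deg\E'\geq 0$. Equality holds if and only if $\E'$ is a flat subbundle, and then the monodromy of $V'$ is unitary \cite{Gr70}. By the Torelli theorem, $\deg\E>0$.
\item On a rational subvariation, the identity component of the Zariski closure of the monodromy group is semisimple \cite[4.2.9]{De71}. In particular, abelian monodromy is finite.
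\item There are an abelian variety $A$ and a morphism $\alpha:X\rightarrow A$ such that, for every $t$, the map $H^1(A;\Q)\rightarrow H^1(X_t;\Q)$ is an isomorphism onto the monodromy invariants. It is obtained from the Albanese map; see \cite[\S3.1]{Br21}.
\end{enumerate}
After a finite \'etale base change, all classes with finite orbit become invariant. The variety $A$ of (H3) is then the virtual fixed part, which is well defined up to isogeny.

For a holomorphic endomorphism $\gamma$ of $\E$ we put
\[\deg(\gamma)=\frac{i}{2\pi}\int_C\tr(\gamma R).\]
This is linear in $\gamma$, and $\deg(\mathrm{id})=\deg\E$.

\subsection{The Schiffer kernel}\label{Schiffer}
Over a disk in $C$, choose a symplectic basis of $H_1(X_t;\Z)$. Let $\omega_1,\ldots,\omega_g$ be the normalized holomorphic 1-forms, $\tau$ the period matrix, and $h=\operatorname{Im}\tau$. Then $\langle\omega_j,\omega_k\rangle=h_{jk}$. In the holomorphic frame $(\omega_j)$, the curvature of $\E$ is therefore the matrix
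\begin{equation}\label{Curvature}
R=\bar\partial(\partial h\cdot h^{-1})=\frac{1}{2i}\,\bar\partial(d\tau\cdot h^{-1}).
\end{equation}
Pairing with the Kodaira--Spencer class gives a holomorphic bundle map $\kappa:f_*\omega_{X/C}^{\otimes 2}\rightarrow K_C$. By Rauch's variational formula \cite{Ra55}, after rescaling $\kappa$ by a universal constant we have
\begin{equation}\label{Rauch}
\kappa(\omega_j\omega_k)=d\tau_{jk}.
\end{equation}
Let $\Omega(p,q)$ be the fundamental bidifferential on $X_t\times X_t$, normalized to have zero $A$-periods. Its only pole is along the diagonal. It equals $d_pd_q\log\theta[\delta](\int_q^p\omega)$ for any nonsingular odd characteristic $\delta$, so it is holomorphic in $(t,p,q)$ off the diagonal \cite{Fa73}. The \textit{Schiffer kernel}
\begin{equation}\label{SchifferKernel}
\widehat\Omega(p,q)=\Omega(p,q)-\pi\sum_{j,k}(h^{-1})_{jk}\,\omega_j(p)\,\omega_k(q)
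\end{equation}
does not depend on the symplectic basis \cite{Fa73,BCFP21}. It is thus defined over all of $C$, although it is not holomorphic in $t$.

\section{Complete families from invariant cohomology}
\begin{definition}
An \textit{anchored family} is a family of curves $f:X\rightarrow T$ over a smooth irreducible projective variety, together with a morphism $\varphi:X\rightarrow E$ to an elliptic curve that is nonconstant on every fiber. Its \textit{modular dimension} is the dimension of the image of $T$ in $\M_g$.
\end{definition}

We show that an anchored family can be marked, and then covered by an anchored family of larger modular dimension. Afterwards we construct the family of genus 3 that starts the induction.

\subsection{Marking points and passing to double covers}
\begin{proposition}\label{Marking}
Let $X\rightarrow T$ be an anchored family of genus $g$ and modular dimension $d$, and let $n\geq 1$. There are a smooth irreducible projective variety $S$ of dimension $\dim X$ and surjective morphisms $x_1,\ldots,x_n:S\rightarrow X$ that have the same composite to $T$ and never coincide. The image of $S$ in $\M_{g,n}$ has dimension $d+1$.
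\end{proposition}
\begin{proof}
Choose distinct points $c_1,\ldots,c_n\in E$. Each of the morphisms $(f,\varphi-c_i):X\rightarrow T\times E$ is finite and surjective, and hence so is the morphism from their fiber product to $T\times E$. Let $S$ be a resolution of a component of the fiber product that maps onto $T\times E$, and let $x_i$ be the projections. They are generically finite, and so surjective. Since $\varphi(x_i)-\varphi(x_j)=c_i-c_j$, they never coincide.

The image of $S$ in $\M_{g,n}$ maps onto the image of $T$ in $\M_g$. The fibers of this map are infinite because $x_1$ is surjective, so they have dimension 1 by Lemma \ref{PointedFibers}.
\end{proof}

\begin{proposition}\label{Doubling}
If there is an anchored family of genus $g$ and modular dimension $d$, then for every $g'\geq 2g$ there is an anchored family of genus $g'$ and modular dimension $d+1$.
\end{proposition}
\begin{proof}
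Put $k=g'-2g+1\geq 1$ and apply Proposition \ref{Marking} with $n=2k$. The $x_i$ define disjoint sections of $f_S:X_S=X\times_TS\rightarrow S$. Let $D$ be their sum.

The squaring map $\Pic^k(X_S/S)\rightarrow\Pic^{2k}(X_S/S)$ is finite \'etale, and $f_S$ has a section. So after replacing $S$ by a connected finite \'etale cover, there are line bundles $L$ on $X_S$ and $M$ on $S$ with $L^{2}\cong\OO(D)\otimes f_S^*M$. After a further finite surjective base change, from a smooth irreducible variety, $M$ becomes a square \cite[Theorem 4.1.10]{La04}. We may then assume that $L^2\cong\OO(D)$.

Let $Y\rightarrow X_S$ be the associated double cover. Since $D$ is \'etale over $S$, the morphism $Y\rightarrow S$ is smooth, with connected fibers of genus $2g-1+k=g'$. The composite $Y\rightarrow X\rightarrow E$ anchors it.

A curve of genus $g'$ has finitely many involutions, so $Y_s$ determines the pointed curve $(X_s;x_1(s),\ldots,x_n(s))$ up to finitely many choices. Conversely, a pointed curve has finitely many double covers branched exactly at its marked points. The images of $S$ in $\M_{g'}$ and in $\M_{g,n}$ therefore have the same dimension, which is $d+1$.
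\end{proof}

\subsection{An anchored family of genus 3}
A principally polarized abelian threefold is the Jacobian of a smooth curve unless it is a product. We need a complete family of such threefolds with a constant elliptic factor, up to isogeny, and with no product among its members. The idea is to use an isogeny whose kernel involves an eigenvector of real multiplication, since such a vector cannot lie on an elliptic curve of small degree.

\begin{proposition}\label{GenusThree}
There is an anchored family of genus $3$ and modular dimension $1$.
\end{proposition}
\begin{proof}
\textit{Step 1: a family of abelian surfaces.} Consider a Hilbert modular surface for $\Q(\sqrt5)$, with level structure, parametrizing principally polarized abelian surfaces with real multiplication. Its Baily--Borel compactification is projective and adds finitely many cusps, and its very general point is a simple abelian surface \cite{vdG88}. Take a hyperplane section through such a point that misses the cusps, and normalize a component through that point. This gives a smooth projective curve $C_0$ and a non-isotrivial principally polarized abelian scheme $(B,\Theta_B)\rightarrow C_0$. It has a simple fiber, and an endomorphism $\varepsilon$ with $\varepsilon^2=5$.

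Because one fiber is simple, only countably many fibers contain an elliptic curve. We may therefore fix an elliptic curve $E$ that is not isogenous to a subvariety of any $B_t$.

If an elliptic subgroup $F\subset B_t$ has $\Theta_B\cdot F=1$, then $B_t$ is a polarized product and $F$ is one of its two factors. Products form a closed subset of $\A_2$, so there are finitely many such pairs $(t,F)$. For each of them $\varepsilon(F)\neq F$, since a complex elliptic curve has no endomorphism with square 5. Hence $F\cap\varepsilon(F)$ is finite. Fix a prime $\ell\equiv 1\pmod 5$ that is larger than the orders of all these groups.

\textit{Step 2: the isogeny.} Replace $C_0$ by a finite \'etale cover over which $B[\ell]$ is constant. As 5 is a nonzero square modulo $\ell$, the endomorphism $\varepsilon$ has an eigenvector $v\in B[\ell]$ with nonzero eigenvalue in $\F_\ell$. Let $v^\perp$ be its orthogonal for the Weil pairing, and choose a complement $W$ to $\langle v\rangle$ in $v^\perp$. The pairing is nondegenerate on the plane $W$, so there is an isomorphism $\psi:E[\ell]\rightarrow W$ that inverts the Weil pairing. The group
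\[H=\{(e,\psi(e)+av): e\in E[\ell],\ a\in\F_\ell\}\subset (E\times B)[\ell]\]
is isotropic of order $\ell^3$. By \cite[\S23]{Mu70}, the quotient $J=(E\times B)/H$ has a principal polarization $\Theta$ whose pullback is $\ell$ times the product polarization. Note that
\[H\cap(E\times 0)=0,\qquad H\cap(0\times B)=\langle v\rangle.\]

\begin{claim} No fiber $(J_t,\Theta)$ is a product of principally polarized abelian varieties of positive dimension.\end{claim}

Otherwise $J_t$ contains an elliptic subgroup $\overline F$ with $\Theta\cdot\overline F=1$. It is the image of an elliptic subgroup $F\subset E\times B_t$. By the choice of $E$, either $F=E\times 0$ or $F\subset 0\times B_t$. In the first case the projection formula gives $\Theta\cdot\overline F=\ell$. In the second it gives
\[\Theta\cdot\overline F=\frac{\ell\,(\Theta_B\cdot F)}{|F\cap\langle v\rangle|},\]
which equals 1 only if $\Theta_B\cdot F=1$ and $v\in F$. But then $\varepsilon(v)$, being a nonzero multiple of $v$, is a point of order $\ell$ in $F\cap\varepsilon(F)$. This contradicts the choice of $\ell$ and proves the claim.

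\textit{Step 3: the curves.} After another finite \'etale cover, $J$ defines a morphism from $C_0$ to the open set $U\subset\A_3[N]$ of threefolds that are not products. The Torelli morphism $\M_3[N]\rightarrow U$ is surjective by Oort--Ueno \cite{OU73}, and it is quasi-finite. It is also proper. Indeed, a curve whose Jacobian has good reduction has stable reduction of compact type, and the Jacobian of a singular stable curve of compact type is a product.

Let $C$ be the normalization of a component of $C_0\times_U\M_3[N]$ that dominates $C_0$. It is a smooth projective curve, and it carries a family $X\rightarrow C$ of genus 3 whose relative Jacobian is the pullback of $J$. This family is not isotrivial. If it were, the $B_t$ would lie in countably many isomorphism classes.

Finally, the homomorphism $E\times B\rightarrow E$, $(e,b)\mapsto\ell e$, kills $H$ and descends to $J$. Compose it with the morphism $X\rightarrow J$ given by $x\mapsto\OO_{X_t}(4x)\otimes K_{X_t}^{-1}$. Differences of points in the image of $X_t$ generate $J_t$, so the composite $X\rightarrow E$ is nonconstant on every fiber.
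\end{proof}

We are now ready to prove Theorem \ref{main1}.

\begin{proof}[Proof of Theorem \ref{main1}]
We show by induction on $d$ that there is an anchored family of modular dimension $d$ in every genus $g\geq 3\cdot2^{d-1}$.

Let $d=1$. Proposition \ref{GenusThree} handles $g=3$. A genus 2 cover of an elliptic curve is an anchored family over a point, so Proposition \ref{Doubling} handles $g\geq 4$. For $d\geq 2$, apply Proposition \ref{Doubling} to the family of modular dimension $d-1$ and genus $3\cdot2^{d-2}$.

The image of the base is the required subvariety of $\M_g$, and Proposition \ref{Marking} gives the one in $\M_{g,n}$. The upper bound for $\M_{3,n}$ follows from Diaz's theorem and Lemma \ref{PointedFibers}.
\end{proof}

\section{The obstruction to lifting}
In this section $f:X\rightarrow C$ is a Kodaira fibration of fiber genus $g$, and $\Delta$ is the diagonal of the smooth threefold $X\times_CX$.

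\subsection{Correspondences without fixed points}
A divisor $\Gamma\subset X\times_CX$ restricts to a locally constant class in $H^2(X_t\times X_t;\Z)$. It therefore induces an endomorphism $\gamma_\Gamma$ of the local system $R^1f_*\Z$, and this endomorphism preserves $\E$. Our convention is to pull back from the second factor and push forward to the first.

If $\Gamma$ misses $\Delta$, the Lefschetz formula determines the trace of $\gamma_\Gamma$ on $H^1(X_t)$. The next proposition gives a second constraint, which involves the whole family.

\begin{proposition}\label{TraceIdentity}
If $\Gamma\subset X\times_CX$ is an effective divisor disjoint from $\Delta$, then $\deg(\gamma_\Gamma)=0$.
\end{proposition}
\begin{proof}
Let $p\in X_t$. The curve $\{p\}\times X_t$ meets $\Delta$, so it is not contained in $\Gamma$. It thus meets $\Gamma$ in a finite set $\Gamma(p)\subset X_t$, which does not contain $p$.

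Let $K(p,q)$ be a bidifferential on $X_t\times X_t$ that is holomorphic off the diagonal. Define
\begin{equation}\label{ResidueFormula}
Q_K(p)=-\sum_{q\in\Gamma(p)}\Res_q\big(K(p,q)\,d_p\log G(t,p,q)\big).
\end{equation}
Here $G$ is a local equation for $\Gamma$, and $d_p$ is the differential along the fiber in the first variable. Multiplying $G$ by a unit does not change the residues, because $K$ is holomorphic near $\Gamma$.

Near a given $(t_0,p_0)$, the sum \eqref{ResidueFormula} is an integral over fixed small circles around the points of $\Gamma(p_0)$. Hence $Q_K$ is a holomorphic quadratic differential on $X_t$, and it depends holomorphically on $t$ whenever $K$ does. This includes the values of $t$ at which $\Gamma_t$ is singular or nonreduced.

For general $p$, the divisor $\Gamma_t$ is locally a sum of graphs $q=q_a(p)$, with multiplicities $m_a$. Formula \eqref{ResidueFormula} then reads $Q_K(p)=\sum_a m_aK(p,q_a(p))$. In particular, for holomorphic 1-forms $\alpha$ and $\beta$,
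\begin{equation}\label{Decomposable}
Q_{\alpha(p)\beta(q)}=\alpha\cdot\gamma_\Gamma(\beta).
\end{equation}

Apply this to the Schiffer kernel, and set $\eta=\kappa(Q_{\widehat\Omega})$. Since $\widehat\Omega$ does not depend on a marking, $\eta$ is a smooth $(1,0)$-form on all of $C$. Work over a disk as in \S\ref{Schiffer}, and write $\gamma_\Gamma(\omega_k)=\sum_lM_{kl}\,\omega_l$, where the matrix $M$ is holomorphic in $t$. By \eqref{SchifferKernel}, \eqref{Decomposable} and \eqref{Rauch},
\[\eta=\kappa(Q_\Omega)-\pi\sum_{j,k,l}(h^{-1})_{jk}M_{kl}\,d\tau_{lj}=\kappa(Q_\Omega)-\pi\tr(M\,d\tau\,h^{-1}).\]
The first term is holomorphic. Using \eqref{Curvature}, we get
\[d\eta=\bar\partial\eta=-2\pi i\,\tr(\gamma_\Gamma R).\]
The proposition follows from Stokes' theorem.
\end{proof}

\subsection{Many points at once}
A lift to $\M_{g,n}$ gives a correspondence without fixed points for each pair of marked points. We combine them into a single nonnegative endomorphism.

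\begin{proposition}\label{Gram}
Suppose that $f$ lifts to $\M_{g,n}$. Then there is an endomorphism $\gamma$ of $R^1f_*\Q$ that preserves $\E$, is self-adjoint and nonnegative on $\E$, and satisfies
\[\tr(\gamma|_{\E})=g+n-1,\qquad\deg(\gamma)=\deg\E.\]
\end{proposition}
\begin{proof}
Take $S$ and $x_1,\ldots,x_n$ as in Definition \ref{Lifts}, and let $d_i>0$ be the degree of $x_i$. Let $\Gamma_{ij}=(x_i,x_j)_*[S]$, an effective divisor on $X\times_CX$, and let $\gamma_{ij}$ be the endomorphism it induces. Then $\gamma_{ii}=d_i\cdot\mathrm{id}$.

For general $t$, the fiber $S_t$ is a smooth curve, possibly disconnected. Each $x_i:S_t\rightarrow X_t$ is finite of degree $d_i$, and $\gamma_{ij}=x_{i*}x_j^*$. On holomorphic 1-forms, $x_{i*}$ is the adjoint of $x_i^*$. Thus $\gamma_{ji}$ is the adjoint of $\gamma_{ij}$.

Let $i\neq j$. Then $\Gamma_{ij}$ is disjoint from $\Delta$, and the Lefschetz formula gives $\tr(\gamma_{ij}|_{H^1(X_t)})=d_i+d_j$. This trace is twice the real part of the trace on $H^{1,0}(X_t)$. Together with Proposition \ref{TraceIdentity}, we obtain
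\begin{equation}\label{TwoTraces}
\tr(\gamma_{ij}|_\E)+\tr(\gamma_{ji}|_\E)=d_i+d_j,\qquad\deg(\gamma_{ij})=0.
\end{equation}
Put $\sigma=\sum_i1/d_i$ and
\[\gamma=\frac1\sigma\sum_{i,j}\frac{\gamma_{ij}}{d_id_j}.\]
For general $t$, the endomorphism $\sigma\gamma$ of $H^{1,0}(X_t)$ is the map $\sum_jx_j^*/d_j$ followed by its adjoint. So $\gamma$ is self-adjoint and nonnegative there, and by continuity for all $t$. From \eqref{TwoTraces},
\[\sigma\tr(\gamma|_\E)=\sum_i\frac{g}{d_i}+\sum_{i<j}\Big(\frac1{d_i}+\frac1{d_j}\Big)=\sigma(g+n-1),
\qquad
\sigma\deg(\gamma)=\sum_i\frac{\deg\E}{d_i}=\sigma\deg\E.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\gamma$ be as in Proposition \ref{Gram}. It is flat, so its eigenvalues $\nu\geq 0$ are constant. Its eigenspaces are real subvariations $V_\nu\subset R^1f_*\R$. Their Hodge bundles $\E_\nu$ give an orthogonal holomorphic splitting of $\E$, which $R$ preserves. Proposition \ref{Gram} now says that
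\[\sum_\nu\nu\rk\E_\nu=g+n-1,\qquad\sum_\nu\nu\deg\E_\nu=\deg\E.\]
Hence $\deg\E/(g+n-1)$ is a weighted average of the slopes of the $\E_\nu$ with $\nu>0$, and one of these slopes is at most the average.

If $n\geq 2$, that slope is strictly less than $\deg\E/g$, because $\deg\E>0$. So $\E$ is not semistable, and the corresponding $V_\nu$ is a proper nonzero sub-local system.
\end{proof}

\begin{rmk}
Suppose that a group of order $n$ acts freely on $X$ over $C$, and let the $x_i$ be its elements. Then $\gamma$ is $n$ times the projection onto the invariant summand, and the inequality of Theorem \ref{main2} is an equality for that summand. In particular, lifting for one value of $n$ does not force a flat summand. For the full fiber product in the proof of Proposition \ref{Marking}, one finds $\gamma=\mathrm{id}+(n-1)P$, where $P$ is the projection onto $\varphi^*H^1(E)$.
\end{rmk}

\subsection{Invariant cohomology and very general points}
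\begin{proof}[Proof of Theorem \ref{main3}]
(1) After a base change, (H3) gives a morphism $\alpha:X\rightarrow A$ to the virtual fixed part that is injective on $H^1(A;\Q)$ along every fiber. Choose an ample effective divisor $D\subset A$ not containing $0$, and let
\[\Gamma=\{(p,q)\in X\times_CX:\alpha(p)-\alpha(q)\in D\}.\]
This set is disjoint from $\Delta$. For each $p\in X_t$, the curve $\alpha(p)-\alpha(X_t)$ meets $D$, since $D$ is ample. So $\Gamma$ is a nonempty divisor. As it misses $\Delta$, both of its projections to $X$ are finite. A resolution of any component of $\Gamma$ is then a lift to $\M_{g,2}$.

If $A$ has an elliptic quotient, then $X$ is anchored, and Proposition \ref{Marking} gives a lift for every $n$.

(2) The summand $\E'=\E_\nu$ of Theorem \ref{main2} satisfies
\[0\leq\deg\E'\leq\frac{g\deg\E}{g+n-1}<1.\]
So it has degree 0, and it is unitary flat by (H1).

(3) Suppose that $f$ has virtual invariants, with virtual fixed part $A$. If $\dim A\geq2$, a complement to $A$ in the relative Jacobian has relative dimension at most 1. An elliptic scheme over a complete curve is isotrivial, so $f$ would be isotrivial. Hence $A$ is an elliptic curve, and (1) applies.

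Conversely, suppose that $f$ lifts for every $n$. By the proof of (2), some eigenspace $V_\nu$ of a rational endomorphism $\gamma$ has unitary monodromy. Let $V\subset R^1f_*\Q$ be the kernel of the minimal polynomial of $\nu$ evaluated at $\gamma$. It is a rational subvariation, and a local system of vector spaces over $\Q(\nu)$, with $V\otimes_{\Q(\nu)}\R=V_\nu$. So the monodromy groups of $V$ and $V_\nu$ are isomorphic.

If $\nu\in\Q$, this group is unitary and preserves a lattice, so it is finite. If $\nu\notin\Q$, then $[\Q(\nu):\Q]\cdot\rk\E_\nu\leq 3$ forces $\rk\E_\nu=1$. The group then lies in $\mathrm{U}(1)$, so it is abelian, and it is finite by (H2). In both cases $f$ has virtual invariants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $Y$ be the curve underlying the given point of $Z$, and let $Z'\subset\M_g$ be the image of $Z$. Suppose that $Z\rightarrow Z'$ is not generically finite. By Lemma \ref{PointedFibers}(1) and semicontinuity, all of its fibers have dimension 1, and $\dim Z'=\dim Z-1\geq 1$.

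Choose an irreducible complete curve $C_0\subset Z'$ through $[Y]$. Some component of its preimage in $Z$ is a surface mapping onto $C_0$. By Lemma \ref{PointedFibers}(2), $Y$ is a fiber of a Kodaira fibration that lifts to $\M_{g,n}$.

The endomorphism $\gamma$ of Proposition \ref{Gram} acts on $H^1(Y;\Q)$ as an element of $\End(\Jac Y)\otimes\Q=\Q$. Being flat, it is a scalar $c$ on the whole local system. Then $c\deg\E=\deg\E$ and $cg=g+n-1$, so $n=1$, a contradiction.

Thus $\dim Z=\dim Z'$, which is at most $g-2$ by Diaz's theorem. The last statement holds because a very general curve has $\End(\Jac Y)=\Z$.
\end{proof}

In genus 3 we can locate all the complete surfaces.

\begin{corollary}\label{Location}
Let $n\geq2$. Every irreducible complete surface in $\M_{3,n}$ lies over a complete curve in $\M_3$ along which the Jacobians either share an elliptic isogeny factor or have real multiplication by a cubic field.
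\end{corollary}
\begin{proof}
By Diaz's theorem and Lemma \ref{PointedFibers}, the surface lies over the image of a Kodaira fibration that lifts to $\M_{3,n}$. The endomorphism $\gamma$ of Proposition \ref{Gram} is not a scalar, and its minimal polynomial has simple real roots. If this polynomial is reducible over $\Q$, the relative Jacobian splits up to isogeny. One factor is then elliptic, and so isotrivial. If it is irreducible, all the $\E_\nu$ have the same rank, so its degree divides 3. In that case $\Q(\gamma)$ is a totally real cubic field.
\end{proof}

\section{Concluding remarks}
A ramified cover of a curve of genus at least 3 has genus at least 6. So Theorem \ref{main1} reaches the smallest genus in which a complete surface can be obtained by moving branch points on a Kodaira fibration. Anything smaller needs a different construction.

\begin{question}
Does $\M_4$ or $\M_5$ contain a complete surface?
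\end{question}

For $g\geq4$ there is a gap between the first two parts of Theorem \ref{main3}. An elliptic factor in the fixed part suffices for lifting to every $\M_{g,n}$, whereas the necessary condition we obtain is only a unitary flat summand. Proposition \ref{TraceIdentity} says nothing about a constant family, so closing the gap involves the following problem about a single curve.

\begin{question}
Let $D$ be a complex curve of genus at least $2$ whose Jacobian has no elliptic factor. Does the space of $n$ distinct points on $D$ contain a complete curve for every $n$?
\end{question}

\end{document}
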